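\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcounter{note}
\newenvironment{note}{\par\addvspace{2mm}\noindent\refstepcounter{note}%
\textbf{Remark~\thenote.~}}{\par\addvspace{2mm}}
\newcommand\proofr{\par\emph{Proof:~}}
\newcommand\proofend{\ $\bigtriangleup$\vspace{0.3em}\par}

\title{On lengthening one-error-correcting codes to $1$-perfect codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Krotov showed that a binary $(n=2^m-3,2^{n-m},3)$ code generates an equitable
partition and is embeddable in a twofold $1$-perfect code.
We prove that if the code is smaller by a factor $1-\varepsilon$, then the
partition is still equitable outside a fraction $(n+1)^2\varepsilon$ of the vertices.
Next, every binary distance-$3$ code of length less than $2^m$ is obtained by
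shortening from an ordinary $1$-perfect code of length $2^{2m}-1$. This length is
quadratic in $2^m$, while the previous bound was exponential.
Finally, for every prime power $q\ge3$ and every $m\ge3$, $(q,m)\ne(3,3)$,
we construct an $(n=\frac{q^m-q}{q-1},q^{n-m},3)_q$ code that cannot be lengthened
to a $1$-perfect code of length $n+1$. This proves a conjecture of Shi, Wu, and
Krotov and answers their question on ternary codes.
\end{abstract}

Let $F=\mathrm{GF}(q)$, and let $d(\cdot,\cdot)$ be the Hamming distance in $F^n$.
An $(n,M,d)_q$ code is a nonempty set of $M$ words of $F^n$ at mutual distances at
least $d$; the index $q=2$ is omitted. The \emph{neighborhood} of a set is the union
of the radius-$1$ balls centered in its words. A code is \emph{$1$-perfect} if these
balls partition $F^n$.

A code $C$ is obtained by \emph{shortening} from a longer code $P$ if
$C=\{x\mid x0\ldots0\in P\}$. Translates of $1$-perfect codes are $1$-perfect, so for
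our purposes the tail $0\ldots0$ can be replaced by any fixed word.

A partition $\{C_1,\ldots,C_k\}$ of the $n$-cube is \emph{equitable} with parameters
$(S_{ij})$ if each vertex of $C_i$ is adjacent to exactly $S_{ij}$ vertices of $C_j$.

Binary $1$-perfect codes remain optimal after one, two, or three
shortenings \cite{BB}. Etzion and Vardy \cite{EV98} asked whether all optimal codes
of such lengths arise in this way. For one shortening they do \cite{Bla}.
For two shortenings, Krotov \cite{K10} proved that every $(n=2^m-3,2^{n-m},3)$ code
is the first part of an equitable partition with parameters
\begin{equation}\label{eq:S}
(S_{ij})=\begin{pmatrix}0&1&n-1&0\\1&0&n-1&0\\1&1&n-4&2\\0&0&n-1&1\end{pmatrix}.
\end{equation}
He deduced that the code is embeddable in a \emph{twofold} $1$-perfect code of length
$n+2$, i.e., in a multiset meeting every radius-$1$ ball twice. Analogs for three
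shortenings are found in \cite{K12}. The word ``twofold'' cannot be dropped
\cite{OP,KOP} unless the length is increased. Avgustinovich and Krotov \cite{AK}
asked for the least $N(n)$ such that every binary distance-$3$ code of length $n$ is
obtained by shortening from a $1$-perfect code of length $N(n)$. They showed that
$2n+1\le N(n)\le 2^n-1$ for $n\ge9$. An exponential upper bound for every $q$ is
given in \cite{KS}.

For $q>2$, the question of Etzion and Vardy was open already for one shortening.
Shi, Wu, and Krotov \cite{SWK} proved that all $(n=\frac{q^m-q}{q-1},q^{n-m},3)_q$
codes generate equitable partitions, and they found non-lengthenable ones for $q=4$
and every $m\ge3$. They conjectured that the same holds for every prime power $q>4$,
and they left the case $q=3$ as a problem.

In this paper we prove the following.
\begin{itemize}
\item The equitable-partition theorem of \cite{K10} has a quantitative form for codes
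of arbitrary cardinality (Theorem~\ref{th:stab}).
\item $N(n)<4n^2$. In particular, every $(n=2^m-3,2^{n-m},3)$ code is obtained by
shortening from a $1$-perfect code of length $(n+3)^2-1$. For every fixed $q$, a
length $O(n^3)$ is enough (Theorem~\ref{th:emb}).
\item The conjecture of \cite{SWK} is true (Theorem~\ref{th:q}), and non-lengthenable
ternary codes exist for every $m\ge4$ (Theorem~\ref{th:3}).
\end{itemize}
None of the proofs uses a computer. We do not determine whether $N(n)$ is linear.

\section{Notation and basic facts}\label{s:not}

Given a vector space $V$ of dimension $r$ over $F$, we put $t=\frac{q^r-1}{q-1}$ and
choose nonzero vectors $h_1,\ldots,h_t$, one from each one-dimensional subspace.
For $x\in F^t$, denote $Hx=\sum_i x_ih_i$. The kernel of $H$ is the Hamming code,
which is $1$-perfect.

The rest of this section is needed only in Sections~\ref{s:q} and~\ref{s:3}, where
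$r=m-1$ and $n=qt=\frac{q^m-q}{q-1}$. As in the product constructions of perfect
codes (cf.\ \cite{Phe}), we divide the $n$ coordinates into $t$ \emph{blocks}.
The $i$th block consists of the coordinates $(i,\alpha)$, $\alpha\in F$, with the
unit vectors $e_{i,\alpha}$. For $z\in F^n$, define $p(z),s(z)\in F^t$ and
$a(z),b(z),\pi(z)\in V$ by
$$p_i(z)=\sum_\alpha z_{i,\alpha},\qquad s_i(z)=\sum_\alpha\alpha z_{i,\alpha},$$
$$a(z)=\sum_i z_{i,0}h_i,\qquad b(z)=\sum_i\sum_{\alpha\ne0}z_{i,\alpha}h_i,\qquad
\pi(z)=a(z)+b(z)=Hp(z).$$
Put $D_0=\{z\mid\pi(z)=0\}$ and $u_{i,\gamma}=e_{i,\gamma}-e_{i,0}$.
A \emph{line in the block $i$} is a set
$$\{z+\lambda u_{i,\gamma}\mid\gamma\in F\},\qquad z\in D_0,\quad\lambda\ne0.$$
It consists of $q$ words of $D_0$ at mutual distances $2$. Along the line, $s_i$ takes
every value once and the other $s_k$ are constant. The value of $b$ is $b(z)$ for
$\gamma=0$ and $b(z)+\lambda h_i$ for $\gamma\ne0$.

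By a \emph{coloring} of $D\subset F^n$ we mean a map $\chi:D\to F$ that takes
different values on any two words at distance $2$. The next fact is the easy half of
the splittability criterion of \cite{K10,SWK}.

\begin{lemma}\label{l:col}
Let $C\subset D\subset F^n$, where no two words of $D$ are at distance $1$. If $C$ is
obtained by shortening from a $1$-perfect code $P$ of length $n+1$, then $D$ has a
coloring $\chi$ with $\chi^{-1}(0)=C$.
\end{lemma}
\proofr
A word $z\in D\setminus C$ is at distance at least $2$ from $C$. Hence the codeword
of $P$ covering $z0$ has the form $z\chi(z)$, where $\chi(z)\ne0$. Put $\chi=0$ on $C$.
Since $P$ has distance $3$, this is a coloring.
\proofend

\section{An almost equitable partition}

Let $C_1$ be a binary $(n,M,3)$ code. Following \cite{K10}, denote
$$C_2=C_1+1\ldots1,\qquad C_3=\{x\mid d(x,C_1)=1\}\setminus C_2,$$
and let $C_4$ be the complement of $C_1\cup C_2\cup C_3$. We call a vertex
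\emph{regular} if it belongs to exactly one $C_i$ and has exactly $S_{ij}$ neighbors
in $C_j$ for each $j$, see (\ref{eq:S}). The proof below keeps track of the remainder
terms in the bound of Best and Brouwer \cite{BB}.

\begin{theorem}\label{th:stab}
Let $n\equiv1\bmod4$, $n\ge5$, and $M=(1-\varepsilon)\frac{2^n}{n+3}$. Then
$\varepsilon\ge0$, and at most $(n+1)^2\varepsilon\,2^n$ vertices are not regular.
\end{theorem}
\proofr
We consider real functions on the $n$-cube, with $\|f\|^2=\sum_xf(x)^2$. Let $Lf(x)$
be the sum of $f$ over the radius-$1$ ball centered in $x$. Let $f$ and $f'$ be the
characteristic functions of $C_1$ and $C_2$, and put
$$u=1-Lf,\quad u'=1-Lf',\quad g=\tfrac12(f+f'),\quad Y=\|u-u'\|^2,\quad I=|C_1\cap C_2|.$$
The functions $u$ and $u'$ are $\{0,1\}$-valued. Since $g$ is invariant under adding
$1\ldots1$, we have $g=\sum_{j\text{ even}}g_j$, where $g_j$ is a combination of
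characters of weight $j$. Here $g_0=M/2^n$ and $Lg_j=\theta_jg_j$ with
$\theta_j=n+1-2j\equiv2\bmod4$. Therefore
$$E=\sum_{j>0}(\theta_j^2-4)\|g_j\|^2$$
is a sum of nonnegative terms.

The decomposition $Lf=Lg+\frac12(u'-u)$ is orthogonal, because adding $1\ldots1$
preserves the first summand and negates the second. So $\|Lg\|^2=(n+1)M-Y/4$. We also
have $4\|g\|^2=2M+2I$ and
$\|Lg\|^2-4\|g\|^2=(n-1)(n+3)M^2/2^n+E$. These three relations give
\begin{equation}\label{eq:def}
E+Y/4+2I=(n-1)M\varepsilon.
\end{equation}
In particular, $\varepsilon\ge0$. Now consider the function
$$\varphi=n-1-(L^2-4)g=\tfrac12L(u+u')+2f+2f'-2.$$
Its mean value is $(n-1)\varepsilon$, and $\theta_j^2\le(n+1)^2$. Hence
$\|\varphi\|^2\le(n+1)^2(\varepsilon^22^n+E)$.

Let $Z=\{x\mid u(x)\ne u'(x)\}\cup(C_1\cap C_2)$, so that $|Z|\le Y+I$. Outside $Z$,
the sets $C_i$ are disjoint, and $u$ is the characteristic function of $C_4$ (note
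that $u'=0$ on $C_2$). Assume that the ball centered in $x$ avoids $Z$. Then
$\varphi(x)$ is an integer. If it is zero, then the ball contains $1-u(x)$ vertices
of $C_1$, the same number of vertices of $C_2$, and $2-2f(x)-2f'(x)$ vertices of
$C_4$. In each of the four cases $x\in C_i$, this gives the $i$th row of (\ref{eq:S}).
Thus the number of non-regular vertices is at most
$$(n+1)(Y+I)+\|\varphi\|^2\le(n+1)^2\bigl(E+Y/4+2I+\varepsilon^22^n\bigr).$$
By (\ref{eq:def}), the right side equals $(n+1)^2\varepsilon\,(2^n-4M)$.
\proofend

\begin{note}
The case $\varepsilon=0$ is the main theorem of \cite{K10}. For
$\varepsilon=o(n^{-2})$, almost all vertices are regular. We do not claim that the
factor $(n+1)^2$ is the best possible.
\end{note}

\section{Embedding in $1$-perfect codes}

\begin{theorem}\label{th:emb}
Let $m\ge2$.\\
{\rm a)} Every binary distance-$3$ code of length $n\le2^m-1$ is obtained by
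shortening from a $1$-perfect code of length $2^{2m}-1$.\\
{\rm b)} Every $q$-ary distance-$3$ code of length $n\le q^m$ is obtained by
shortening from a $1$-perfect code of length $\frac{q^{3m+2}-1}{q-1}$.
\end{theorem}

We use simultaneous switching of disjoint components of the Hamming code \cite{EV94}.
The idea of switching one component for each codeword is from \cite{AK}, and that of
choosing all directions outside a hyperplane is from \cite{KS}. In those papers, the
given code occupies linearly independent columns of the check matrix, which forces an
exponential length. We show that a much weaker condition suffices.

Consider the words $z=(x,y)\in F^t\times F^V$, of length
$t+q^r=\frac{q^{r+1}-1}{q-1}$. The Hamming code of this length is
$$\mathcal H=\Bigl\{(x,y)\Bigm|\sum_vy_v=0,\ \ Hx+\sum_vy_vv=0\Bigr\}.$$
For $\sigma\in V$, define a linear map $\Pi_\sigma$ with values in $F^t$ by
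$$\Pi_\sigma(z)_i=x_i+\sum_{\lambda\ne0}\lambda\,y_{\sigma+\lambda h_i}.$$
For a subspace $\Lambda$ of $V$, put $H_\Lambda x=\sum_{i:\,h_i\in\Lambda}x_ih_i$. Then
\begin{equation}\label{eq:HL}
H_\Lambda\Pi_\sigma(z)=H_\Lambda x+\sum_{v\in\sigma+\Lambda}y_v(v-\sigma).
\end{equation}
For $w\in F^t$ and $\nu\in F$, denote
$$R(\sigma,w,\nu)=\Bigl\{z\Bigm|\Pi_\sigma(z)=w,\ \sum_vy_v=\nu\Bigr\}.$$
By (\ref{eq:HL}) with $\Lambda=V$, we have $R(\sigma,w,0)\subset\mathcal H$ whenever
$Hw=0$. These sets are the usual linear components, and the next lemma is their
standard switching property.

\begin{lemma}\label{l:sw}
The neighborhood of $R(\sigma,w,\nu)$ is $\{z\mid d(\Pi_\sigma(z),w)\le1\}$. In
particular, it does not depend on $\nu$.
\end{lemma}
\proofr
Changing one coordinate of $z$ changes at most one coordinate of $\Pi_\sigma(z)$.
Conversely, suppose that we need to add $\mu$ to $\Pi_\sigma(z)_i$ and $\mu'$ to
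$\sum_vy_v$. If $\mu'=0$, we add $\mu$ to $x_i$. Otherwise, we add $\mu'$ to
$y_{\sigma+(\mu/\mu')h_i}$.
\proofend

We say that $x\in F^t$ is \emph{balanced} if $\delta=Hx$ is nonzero and
$H_\Lambda x\in\langle\delta\rangle$ for every two-dimensional subspace $\Lambda$
containing $\delta$.

\begin{prop}\label{p:emb}
If no difference of two words of $C\subset F^t$ is balanced, then $C$ is obtained by
shortening from a $1$-perfect code of length $\frac{q^{r+1}-1}{q-1}$.
\end{prop}
\proofr
Let $y^0\in F^V$ be the unit vector with $1$ in the position $0\in V$. For $c\in C$
and $\sigma=Hc$, put
$$w_c=\Pi_\sigma(c,y^0)=c+k_\sigma,\qquad R_c^\nu=R(\sigma,w_c,\nu),$$
where $k_\sigma$ is the word of weight at most $1$ with $Hk_\sigma=-\sigma$.
Since $Hw_c=0$, we have $R_c^0\subset\mathcal H$.

We claim that the sets $R_c^0$ are mutually disjoint. Assume that
$z\in R_c^0\cap R_{c'}^0$ with $c\ne c'$, and put $\sigma'=Hc'$,
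$\delta=\sigma-\sigma'$. If $\delta=0$, then $w_c=w_{c'}$, whence $c=c'$. So
$\delta\ne0$. Let $\Lambda$ be a two-dimensional subspace containing $\delta$. As
$\sigma+\Lambda=\sigma'+\Lambda$, we see from (\ref{eq:HL}) that
$$H_\Lambda(w_c-w_{c'})=H_\Lambda\Pi_\sigma(z)-H_\Lambda\Pi_{\sigma'}(z)
\in\langle\delta\rangle.$$
Moreover, $H_\Lambda(k_\sigma-k_{\sigma'})$ equals $-\delta$ if $\sigma\in\Lambda$ and
$0$ otherwise. Hence $c-c'$ is balanced, a contradiction.

By Lemma~\ref{l:sw}, the code
$$P=\Bigl(\mathcal H\setminus\bigcup_{c\in C}R_c^0\Bigr)\cup\bigcup_{c\in C}R_c^1$$
is $1$-perfect. A word $(x,y^0)$ never lies in $\mathcal H$, and it lies in $R_c^1$ if
and only if $x=c$. Thus $C=\{x\mid(x,y^0)\in P\}$.
\proofend

\medskip\emph{Proof of Theorem~\ref{th:emb}:}
We pad the code with zeros to the length $t$. By Proposition~\ref{p:emb}, it is enough
to choose $V$ and $h_1,\ldots,h_n$ so that every balanced word $x$ supported on the
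first $n$ coordinates has weight at most $2$. Denote $\delta=Hx$.

a) Let $K=\mathrm{GF}(2^m)$ and $V=K\times(K/\{0,1\})$, so that $r=2m-1$. Put
$$h(\xi)=(\xi,\ \xi^3+\{0,1\}),\qquad\xi\in K,$$
and take $h_1,\ldots,h_n$ among the $h(\xi)$, $\xi\ne0$. (This is the check matrix of
the double-error-correcting BCH code with one row deleted.)

Since $x$ is balanced, for every $h\notin\{0,\delta\}$ it has equal entries in the
positions corresponding to $h$ and $h+\delta$. Take all $\xi$ such that $h(\xi)$
corresponds to a nonzero entry of $x$, and adjoin $\xi=0$ if $\delta$ is one of these
$h(\xi)$. The resulting set splits into pairs $\{\xi,\xi'\}$ with
$h(\xi)+h(\xi')=\delta$. The number of pairs is odd, because $Hx=\delta$.

On the other hand, write $\delta=(\zeta,\,\eta+\{0,1\})$. For every pair we have
$\xi+\xi'=\zeta\ne0$ and
$$\zeta\xi^2+\zeta^2\xi+\zeta^3\in\{\eta,\eta+1\}.$$
These two quadratic equations have at most four roots in total, so there are at most
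two pairs. Hence there is exactly one, and the weight of $x$ is at most $2$.

b) Let $K=\mathrm{GF}(q^m)$ and $V=F\times K^3$, so that $r=3m+1$. Take
$h_1,\ldots,h_n$ of the form $(1,\xi,\xi^2,\xi^3)$. By the Vandermonde determinant,
any four or fewer of them are linearly independent. At most one $h_i$ from the support
of $x$ lies in $\langle\delta\rangle$; let it form a group by itself. Group the others
according to the subspace $\Lambda=\langle\delta,h_i\rangle$. Each of these groups has
at least two elements because $x$ is balanced, and at most two by independence. So the
span of every group contains $\delta$. Two different groups would give a dependence
among at most four vectors. Hence the weight of $x$ is at most $2$.
\proofend

\begin{note}
Taking $2^{m-1}\le n<2^m$, we get $N(n)<4n^2$. For the two non-lengthenable
$(13,512,3)$ codes of \cite{OP}, the length $8191$ given by \cite{AK} is replaced by
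$255$. A different choice of the vectors $h_i$ cannot improve the order $n^2$ in this
proof. Indeed, for $q=2$ three pairs of vectors with the same sum form a balanced word
of weight $6$, and avoiding such words requires $\binom n2\le2(2^r-1)$.
\end{note}

\section{Non-lengthenable codes for $q\ge4$}\label{s:q}

\begin{theorem}\label{th:q}
For every prime power $q\ge4$ and every $m\ge3$, there is an
$(n=\frac{q^m-q}{q-1},q^{n-m},3)_q$ code that is not obtained by shortening from a
$1$-perfect code of length $n+1$.
\end{theorem}

Distance-$2$ MDS codes (latin hypercubes) were suggested as a source of
non-lengthenable codes in \cite{K10}. We use one nonlinear MDS code and make two
switchings, which impose incompatible conditions on the new coordinate.

We use the notation of Section~\ref{s:not}; note that $t\ge q+1\ge5$. Fix
$\omega\in F\setminus\{0,1\}$ and choose the vectors $h_i$ so that
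$$h_3=h_1-\omega h_2,\qquad h_4=h_1-(\omega-1)h_2.$$
Denote
$$B_1=\{0,\,h_1\},\qquad B_2=\{(\omega-1)h_2,\,\omega h_2\},\qquad B=B_1\cup B_2.$$
Every difference of two elements of $B$ is a multiple of one of $h_1,\ldots,h_4$. Hence
\begin{equation}\label{eq:B}
\mbox{every coset of $\langle h_5\rangle$ contains at most one element of $B$.}
\end{equation}

By Ryser's theorem \cite{Rys}, a $k\times l$ latin rectangle over $q$ symbols extends
to a latin square of order $q$ if each symbol occurs at least $k+l-q$ times. As
$q\ge4$, there is a latin square $\circ$ on $F$ with
$$0\circ0=\omega,\qquad0\circ1=1\circ0=0,\qquad1\circ1=1-\omega.$$
The set
$$Q=\{s\in F^t\mid(s_1\circ s_3)+s_2+s_4+s_5+\cdots+s_t=0\}$$
is a $(t,q^{t-1},2)_q$ code. For $j=1,2$, let $X_j$ be the set of all $s\in F^t$ that
fall into $Q$ when $s_j$ is replaced by $0$. Membership in $X_j$ does not depend on
$s_j$, and two words of $X_j$ cannot differ only in one position $k\ne j$. A word
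$s\in Q$ lies in $X_j$ if and only if $s_j=0$.

Let $\rho_s$ be the permutation of $V$ that interchanges the two elements of $B_j$ for
each $j$ such that $s\in X_j$, and fixes everything else. Define
$$D=\{z\in F^n\mid a(z)=-\rho_{s(z)}(b(z))\},\qquad C=\{z\in D\mid s(z)\in Q\}.$$

\begin{lemma}\label{l:par}
No two words of $D$ are at distance $1$, and $C$ is an $(n,q^{n-m},3)_q$ code.
\end{lemma}
\proofr
The coordinates $(i,\alpha)$, $\alpha\ne0$, determine $s$ and $b$, and a fraction $1/q$
of their values gives $s\in Q$. The remaining coordinates must then produce a
prescribed $a\in V$. So $|C|=q^{n-m}$.

Let $z,z'\in D$; we write $a,b,s$ and $a',b',s'$ for the corresponding values.
By the definition of $\rho_s$,
\begin{equation}\label{eq:rho}
\begin{array}{c}
\mbox{if $a=a'$ and $b\ne b'$, then $\{b,b'\}=B_j$ for some $j$,}\\
\mbox{and exactly one of $s$, $s'$ lies in $X_j$.}
\end{array}
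\end{equation}
The words $z,z'$ cannot differ only in one or two coordinates of the form $(i,0)$,
since this changes $a$ and preserves $b$ and $s$. If $z'-z=\lambda e_{i,\alpha}$ with
$\lambda,\alpha\ne0$, then (\ref{eq:rho}) applies with $j=i$. This is impossible, as
$s$ and $s'$ differ only in the position $i$.

It remains to exclude the case when $z,z'\in C$ and
$z'-z=\lambda e_{i,\alpha}+\mu e_{k,\beta}$ has weight $2$, with $\alpha\ne0$.
Since $Q$ has distance $2$, we get $\beta\ne0$, and so $a=a'$. If $i=k$, then $s=s'$,
so $\lambda\alpha+\mu\beta=0$ and $\lambda+\mu\ne0$. Then $b\ne b'$, contrary to
(\ref{eq:rho}). If $i\ne k$, then $b'-b=\lambda h_i+\mu h_k\ne0$, so (\ref{eq:rho})
applies with $j\notin\{i,k\}$. But then $s_j=s'_j$, and the words $s,s'\in Q$ are both
in $X_j$ or both outside it.
\proofend

By Lemma~\ref{l:col}, it suffices to show that $D$ has no coloring. Assume that $\chi$
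is one. Observe that $D_0\setminus D=G_1\cup G_2$, where
$$G_j=\{z\in D_0\mid b(z)\in B_j,\ s(z)\in X_j\}.$$

\begin{lemma}\label{l:ext}
The map $\chi$ can be extended to $G_1\cup G_2$ so that it takes all $q$ values on
every line in every block $i\ne5$.
\end{lemma}
\proofr
Call $\mu\ne0$ \emph{admissible} for $z\in D_0$ if $b(z)+\mu h_5\notin B$. In this
case, the $q-1$ words $z+\mu u_{5,\beta}$, $\beta\ne0$, lie in $D$ and have different
colors. Let $\chi_\mu(z)$ be the remaining color. If $z\in D$, then
$\chi_\mu(z)=\chi(z)$.

Let $\ell$ be a line in a block $i\ne5$. Since $b$ takes only two values on $\ell$ and
$q-1\ge3$, by (\ref{eq:B}) some $\mu$ is admissible for all words of $\ell$. For any
such $\mu$, the colors on the lines $\ell+\mu u_{5,\beta}$, $\beta\ne0$, form a
$(q-1)\times q$ latin rectangle. Every color is absent from exactly one of its
columns. So $\chi_\mu$ takes all $q$ values on $\ell$.

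It remains to check that $\chi_\mu(z)=\chi_{\mu'}(z)$ whenever $\mu$ and $\mu'$ are
admissible for $z$. By (\ref{eq:B}) and $q\ge4$, there is $v\in h_1+\langle h_5\rangle$
such that none of $b(z)+v$, $b(z)+v+\mu h_5$, $b(z)+v+\mu'h_5$ is in $B$. Write
$v=\lambda h_i$; then $i\ne5$. Both $\chi_\mu$ and $\chi_{\mu'}$ are defined and
bijective on the line $\{z+\lambda u_{i,\gamma}\mid\gamma\in F\}$, and both coincide
with $\chi$ for $\gamma\ne0$. Hence they coincide at $z$.
\proofend

From now on, $\chi$ denotes the extended map.

\begin{lemma}\label{l:link}
Let $g$ and $g'=g+\lambda u_{i,\alpha}+\mu u_{k,\beta}$ belong to $G_j$, where
$\lambda,\mu,\alpha,\beta\ne0$ and $i,k$ are different indices outside $\{j,5\}$.
If $b(g)+\lambda h_i\notin B$, then $\chi(g)=\chi(g')$.
\end{lemma}
\proofr
We have $\{b(g),b(g')\}=B_j$. The word $z=g-\lambda e_{i,0}-\mu e_{k,0}$ satisfies
$s(z)=s(g)\in X_j$, $b(z)=b(g)$, and $a(z)=-b(g')$. Hence $z\in D$. All words of the
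two lines
$$\{g+\lambda u_{i,\gamma}\mid\gamma\in F\},\qquad
\{g+\lambda u_{i,\alpha}+\mu u_{k,\gamma}\mid\gamma\in F\}$$
are at distance $2$ from $z$. All of them except $g$ and $g'$ lie in $D$. Indeed, for
such a word either $b=b(g)+\lambda h_i\notin B$, or $b=b(g')$ and $s$ differs from
$s(g')$ exactly in the position $k$, so that $s\notin X_j$. By Lemma~\ref{l:ext}, the
color $\chi(z)$ occurs on both lines. So it occurs at $g$ and at $g'$.
\proofend

\medskip\emph{Proof of Theorem~\ref{th:q}:}
Adding multiples of $e_{i,1}-e_{i,\omega}$ changes $s_i$ arbitrarily and preserves $a$
and $b$. So there is $z_0\in D_0$ as in the first row of the following table. The
other rows define three more words of $D_0$; in all rows, $s_5=\cdots=s_t=0$.
$$\begin{array}{l|c|l}
&b&(s_1,s_2,s_3,s_4)\\\hline
z_0&0&(1,\,-\omega,\,0,\,0)\\
z_1=z_0+u_{3,1}+\omega u_{2,1}&h_1&(1,\,0,\,1,\,0)\\
z_2=z_0+u_{2,1}+u_{3,1}-u_{4,1-\omega}&0&(1,\,1-\omega,\,1,\,\omega-1)\\
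z_3=z_0+u_{2,1}&h_2&(1,\,1-\omega,\,0,\,0)
\end{array}$$
From $0\circ0=\omega$ and $0\circ1=0$ we see that $z_0,z_1,z_2\in G_1$. Since
$h_3\notin B$, Lemma~\ref{l:link} gives $\chi(z_0)=\chi(z_1)$. Since
$z_1=z_2+u_{4,1-\omega}+(\omega-1)u_{2,1}$ and $h_4\notin B$, it also gives
$\chi(z_2)=\chi(z_1)$.

From $1\circ0=0$ and $1\circ1=1-\omega$ we see that $s(z_3),s(z_2)\in X_2$. Consider
the two lines formed by the words
$$g_\gamma=z_3+(\omega-1)u_{2,\gamma},\qquad
g'_\gamma=z_2+(\omega-1)u_{2,\gamma}=g_\gamma-u_{4,1-\omega}+u_{3,1}.$$
For $\gamma\ne0$ we have $b(g_\gamma)=\omega h_2$ and $b(g'_\gamma)=(\omega-1)h_2$, so
both words are in $G_2$. The vector $\omega h_2-h_4=-h_1+(2\omega-1)h_2$ is not in $B$,
because $-1=1$ and $2\omega=1$ cannot hold together. By Lemma~\ref{l:link},
$\chi(g_\gamma)=\chi(g'_\gamma)$ for all $\gamma\ne0$. By Lemma~\ref{l:ext}, the same
is true for $\gamma=0$; that is, $\chi(z_3)=\chi(z_2)$.

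Thus $\chi(z_0)=\chi(z_3)$. But $z_0$ and $z_3$ lie on one line in the block $2$, which
contradicts Lemma~\ref{l:ext}.
\proofend

\section{Non-lengthenable ternary codes}\label{s:3}

\begin{theorem}\label{th:3}
For every $m\ge4$, there is an $(n=\frac{3^m-3}2,3^{n-m},3)_3$ code that is not
obtained by shortening from a $1$-perfect code of length $n+1$.
\end{theorem}

For $q=3$, the latin square used above does not exist. Instead, we let the MDS code
depend on $p(z)$. Let $F=\{0,1,2\}$, $h_3=h_1+h_2$, and $h_4=h_1-h_2$. As
$\dim V\ge3$, there is a linear form $l$ on $V$ with $l(h_1)=l(h_2)=0$ and $l(h_5)=1$.
For $p\in F^t$, put $\varepsilon_2(p)=1$, and put $\varepsilon_1(p)=-1$ if $p_3=0$ and
$\varepsilon_1(p)=1$ otherwise. For a word $z$ with $p=p(z)$ and $s=s(z)$, denote
$$c(z)=l(b(z)),\qquad\kappa(z)=\varepsilon_1(p)s_1+s_2+\cdots+s_t,\qquad
\kappa_j(z)=\kappa(z)-\varepsilon_j(p)s_j,$$
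where $j=1,2$. Note that $\kappa_j$ does not depend on the block $j$. Let
$\delta(z)=h_j$ if $c(z)=j\in\{1,2\}$ and $\kappa_j(z)=0$, and let $\delta(z)=0$ in all
other cases. Define
$$D=\{z\mid\pi(z)=\delta(z)\},\qquad C=\{z\in D\mid\kappa(z)=0\}.$$

\begin{lemma}
No two words of $D$ are at distance $1$, and $C$ is an $(n,3^{n-m},3)_3$ code.
\end{lemma}
\proofr
The functions $\kappa$ and $\delta$ do not depend on the coordinates $(i,0)$, $i\ne3$,
and the corresponding $h_i$ span $V$. Since $\kappa$ vanishes on one third of all
words, $|C|=3^{n-m}$.

Suppose that $z,z'\in D$ are at distance $1$, or that $z,z'\in C$ are at distance $2$.
We first show that $c(z)=c(z')$. This is clear if $l(h_i)=0$ for every block $i$ in
which the words differ. Otherwise, as $l(\pi(z))=l(\pi(z'))=0$, we have
$z'-z=\lambda e_{i,\alpha}+\mu e_{k,\beta}$ with $\lambda l(h_i)=-\mu l(h_k)\ne0$. Then
$i,k\ge5$ and $z,z'\in C$, so $\lambda\alpha+\mu\beta=0$. Thus $\alpha$ and $\beta$ are
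both zero or both nonzero, and again $c(z)=c(z')$.

If $\delta(z)=\delta(z')$, then $\pi(z)=\pi(z')$, so
$z'-z=\lambda(e_{i,\alpha}-e_{i,\beta})$. This preserves $p$ and changes $\kappa$,
which is impossible. Hence $\pi(z')-\pi(z)=\pm h_j$ for $j=c(z)$, and exactly one of
$\kappa_j(z)$, $\kappa_j(z')$ is zero. Now $z$ and $z'$ differ only in the block $j$.
For distance $1$ this is immediate. For $z,z'\in C$, exactly one of $s_j(z)$, $s_j(z')$
is zero, so one change is in the block $j$, and $\pi(z')-\pi(z)=\pm h_j$ forces the
other to be there too. But then $\kappa_j(z)=\kappa_j(z')$, a contradiction.
\proofend

Assume that $C$ can be lengthened. By Lemma~\ref{l:col}, the set $U=D\setminus C$ has a
coloring $\chi$ with values $\pm1$. For $p\in F^t$ with $Hp=0$, denote
$$U_p=\{z\in U\mid p(z)=p\}=\{z\mid p(z)=p,\ \kappa(z)\ne0,\ \delta(z)=0\}.$$

\begin{lemma}\label{l:eta}
The product $\chi(z)\kappa(z)$ has a constant value $\eta(p)=\pm1$ on $U_p$.
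\end{lemma}
\proofr
By a \emph{step} in the block $i$ we mean adding a vector $e_{i,\alpha}-e_{i,\beta}$
that turns $\kappa\ne0$ into $-\kappa$. A step between two words of $U_p$ preserves
$\chi\kappa$. A step from $U_p$ stays in $U_p$ if the new word has $c=0$ or
$s_1=s_2=0$. We show that such steps connect $U_p$.

If $c(z)\ne0$, then adding $\lambda u_{5,\alpha}$ with $\lambda=-c(z)$ and
$\lambda\alpha=\kappa(z)$ is a step that makes $c=0$. Next, adding any prescribed
$e_{i,\alpha}-e_{i,\beta}$ with $i\ne3$ is a step, either at once or after an auxiliary
step in the block $3$. Steps in the blocks $1,2,3$ preserve $c$. So we can make the
blocks $i=1,2$ equal to $p_ie_{i,0}$. After that $s_1=s_2=0$, and we can do the same
with all blocks $i\ge4$. Only six words of $U_p$ have this form, three with $s_3=1$ and
three with $s_3=-1$. Each of the former is one step from each of the latter.
\proofend

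\medskip\emph{Proof of Theorem~\ref{th:3}:}
Let $j\in\{1,2\}$ and $w\in F^t$, $Hw=h_j$. In every block, the three values $p_i$,
$s_i$, $z_{i,1}+z_{i,2}$ can be prescribed independently. So there is a word $z$ with
$p(z)=w$, $c(z)=j$, $s_j(z)=1$, and $s_i(z)=0$ for $i\ne j$. It belongs to $U$.

Let $e_1,\ldots,e_t$ be the unit vectors of $F^t$. Suppose that
$p=w+\lambda e_i+\mu e_k$ satisfies $Hp=0$, where $\lambda,\mu\ne0$ and $i,k$ are
different indices from $\{1,2,3,4\}\setminus\{j\}$. Choose $\alpha$ so that
$z'=z+\lambda e_{i,\alpha}+\mu e_{k,0}$ has $\kappa_j(z')=\varepsilon_j(p)$. Then
$c(z')=j$, $\delta(z')=0$, and $\kappa(z')=-\varepsilon_j(p)$. Hence $z'\in U_p$, and
by Lemma~\ref{l:eta}
$$\chi(z)=-\chi(z')=\eta(p)\varepsilon_j(p).$$
For $j=1$ we can take both $p=w-e_2-e_4$ and $p=w+e_3+e_4$. For $j=2$ we can take both
$p=w-e_1+e_4$ and $p=w+e_3-e_4$. Therefore, for every $p$ with $Hp=0$,
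$$\eta(p+d_1)\varepsilon_1(p+d_1)=\eta(p)\varepsilon_1(p),\qquad\eta(p+d_2)=\eta(p),$$
where $d_1=e_2+e_3-e_4$ and $d_2=e_1+e_3+e_4$. We have $\varepsilon_1(0)=-1$, while
$\varepsilon_1=1$ at $d_1$, $d_2$, and $d_1+d_2$. Thus
$$-\eta(0)=\eta(d_1)=\eta(d_1+d_2)=\eta(d_2)=\eta(0),$$
a contradiction.
\proofend

\begin{note}
Together with \cite{Bla}, Theorems~\ref{th:q} and~\ref{th:3} answer the question of
Etzion and Vardy for one shortening for all prime powers $q$ and all $m\ge3$, with the
single exception of the parameters $(12,3^9,3)_3$. Our constructions do not cover this
case, nor the case $m=2$ of MDS codes; neither belongs to the conjecture of \cite{SWK}.
By Theorem~\ref{th:emb}, each code constructed above is still obtained by shortening
from a $1$-perfect code of length $\frac{q^{3m+2}-1}{q-1}$.
\end{note}

\noindent\textbf{Problem.} \emph{For $n\ge9$ we now have $2n+1\le N(n)<4n^2$.
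Is $N(n)=O(n)$?}

\begin{thebibliography}{99}
\bibitem{AK} S.~V. Avgustinovich and D.~S. Krotov. Embedding in a perfect code.
\emph{J. Combin. Des.} 17(5):419--423, 2009.
\bibitem{BB} M.~R. Best and A.~E. Brouwer. The triply shortened binary Hamming code is
optimal. \emph{Discrete Math.} 17(3):235--245, 1977.
\bibitem{Bla} T.~Blackmore. Every binary $(2^m-2,2^{2^m-2-m},3)$ code can be lengthened
to form a perfect code of length $2^m-1$. \emph{IEEE Trans. Inf. Theory} 45:698--700,
1999.
\bibitem{EV94} T.~Etzion and A.~Vardy. Perfect binary codes: constructions, properties,
and enumeration. \emph{IEEE Trans. Inf. Theory} 40:754--763, 1994.
\bibitem{EV98} T.~Etzion and A.~Vardy. On perfect codes and tilings: problems and
solutions. \emph{SIAM J. Discrete Math.} 11:205--223, 1998.
\bibitem{K10} D.~S. Krotov. On the binary codes with parameters of doubly-shortened
$1$-perfect codes. \emph{Des. Codes Cryptogr.} 57(2):181--194, 2010. arXiv:0907.0002.
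\bibitem{K12} D.~S. Krotov. On the binary codes with parameters of triply-shortened
$1$-perfect codes. \emph{Des. Codes Cryptogr.} 64(3):275--283, 2012.
\bibitem{KOP} D.~S. Krotov, P.~R.~J. \"Osterg{\aa}rd, and O.~Pottonen. On optimal binary
one-error-correcting codes of lengths $2^m-4$ and $2^m-3$. \emph{IEEE Trans. Inf.
Theory} 57, 2011. arXiv:1104.4013.
\bibitem{KS} D.~S. Krotov and E.~V. Sotnikova. Embedding in $q$-ary $1$-perfect codes
and partitions. arXiv:1412.3795.
\bibitem{OP} P.~R.~J. \"Osterg{\aa}rd and O.~Pottonen. Two optimal one-error-correcting
codes of length $13$ that are not doubly shortened perfect codes. \emph{Des. Codes
Cryptogr.} 59:281--285, 2011.
\bibitem{Phe} K.~T. Phelps. A general product construction for error correcting codes.
\emph{SIAM J. Algebraic Discrete Methods} 5:224--228, 1984.
\bibitem{Rys} H.~J. Ryser. A combinatorial theorem with an application to latin
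rectangles. \emph{Proc. Amer. Math. Soc.} 2:550--552, 1951.
\bibitem{SWK} M.~Shi, R.~Wu, and D.~S. Krotov. On $q$-ary shortened-$1$-perfect-like
codes. \emph{IEEE Trans. Inf. Theory} 68(11):7100--7106, 2022.
\end{thebibliography}

\end{document}
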